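\documentclass[11pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[A $P$-minimal field without Skolem functions]{A short proof that a $P$-minimal field need not have definable Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lring}{\cL_{\mathrm{ring}}}
\newcommand{\Lan}{\cL_{an}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Nguyen constructed $P$-minimal fields without definable Skolem functions. We give a short proof of their theorem, for the same structures and under the same hypotheses. An elementary induction on formulas, carried out in $\QQ_p$, replaces resplendent quantifier elimination and $P$-minimal dimension theory.
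\end{abstract}

\maketitle

This note gives a new proof of the main theorem of \cite{CKN}. Section 1 fixes notation, states the two classical results that we quote, and compares our argument with earlier work. Section 2 recalls the example, proves the theorem and closes with two remarks.

\section{Preliminaries}

Let $\Lring=(+,-,\cdot,0,1)$. The valuation, valuation ring and value group of a $p$-adically closed field $K$ are denoted by $v$, $\cO_K$ and $\Gamma_K$. Definable sets may involve parameters, but formulas contain no parameters other than those displayed. The set defined by a formula $\phi$ in a structure $M$ is written $\phi(M)$.

If $\ell\neq p$ is a prime, an element $a\in\QQ_p$ lies in $\ZZ_p$ exactly when $1+pa^\ell$ is an $\ell$-th power. We may therefore mention the valuation ring, and compare valuations, inside $\Lring$-formulas. Let $P_n$ be the group of non-zero $n$-th powers in $\QQ_p$. It is an open subgroup of $\QQ_p^\times$ by Hensel's lemma, so membership in $P_n$ is locally constant on $\QQ_p^\times$.

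\begin{theorem}[Macintyre \cite{Mac}]\label{thm:mac}
In $\QQ_p$, every $\Lring$-formula $\theta(u)$ is equivalent to a Boolean combination of conditions $Q(u)=0$ and $Q(u)\in P_n$, where the $Q$ are polynomials with integer coefficients.
\end{theorem}

The next notion is due to Haskell and Macpherson \cite{HM}.

\begin{definition}
An expansion of a $p$-adically closed field is \emph{$P$-minimal} if, in each model of its theory, all definable sets in one variable are $\Lring$-definable.
\end{definition}

The subanalytic language $\Lan$ adds to $\Lring$ the predicates $P_n$, the field inverse, and a function symbol for each power series over $\QQ_p$ that converges on some $\ZZ_p^m$. Such a symbol is interpreted as $0$ outside $\ZZ_p^m$.

\begin{theorem}[van den Dries--Haskell--Macpherson \cite{DHM}]\label{thm:an}
The structure $(\QQ_p,\Lan)$ is $P$-minimal.
\end{theorem}

A \emph{section} of a set $X\subseteq M^{m+1}$ is a function from the projection of $X$ in $M^m$ to $M$ whose graph lies in $X$. The structure $M$ has \emph{definable Skolem functions} when each definable $X$ has a definable section. For $P$-minimal fields, Mourgues \cite{Mou} showed that this property is equivalent to classical cell decomposition. Building on work of Darni\`ere and Halupczok \cite{DH}, Cubides Kovacsics and Delon \cite{CKD} showed that it is also equivalent to classical cell preparation.

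That the property can fail was discovered by Cubides Kovacsics and Nguyen \cite{CKN}, whose proof is the only one we know of. They name an infinitesimal tube around the graph of a transcendental analytic function $f$. They then show that definable functions in one variable are algebraic, and that no algebraic function stays inside the tube. The first step is the difficult one. It uses the leading term structures $\mathrm{RV}_\delta$, a resplendent version of relative quantifier elimination for them (extending \cite{Fle}), and dimension theory in $P$-minimal fields. The second step separates the coefficients of a polynomial into standard and infinitesimal parts by means of pseudo-Cauchy sequences.

We take from \cite{CKN} the example, this two-step plan, and the use of the Lipschitz property of $f$. The change is that we pass to $\QQ_p$ at the outset, where a tube is a \emph{finite} union of balls. This finiteness survives quantification in a uniformly definable way (Lemma \ref{lem:classes}), so no quantifier elimination is needed for the expanded language. The second step reduces to extracting a convergent subsequence. Theorem \ref{thm:mac} is the only model-theoretic result quoted in the proof that Skolem functions fail. As in \cite{CKN}, Theorem \ref{thm:an} shows that the example is $P$-minimal.

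Two of our ingredients are classical. The quantifier step in Lemma \ref{lem:classes} is the back-and-forth construction of Fra\"iss\'e and Ehrenfeucht (see \cite{Ehr}). The last paragraph of the proof of Lemma \ref{lem:degree} is the usual argument that $\QQ_p$ is algebraically bounded in the sense of \cite{vdD}. The general theme of adding arbitrary relations on a small set to a tame structure appears in work on sparse sets \cite{FM} and on embedded finite models (see \cite{BH}). We use no results from these four papers.

\section{The example}

We recall the construction of \cite{CKN}. Let $f\in\ZZ_p[[X]]$ converge on $\ZZ_p$ and be transcendental over $\QQ_p(X)$. The function $f\colon\ZZ_p\to\ZZ_p$ has the following properties:
\begin{enumerate}
\item[(F1)] $v(f(a)-f(a'))\geq v(a-a')$ for all $a,a'\in\ZZ_p$;
\item[(F2)] no non-zero $R\in\QQ_p[X,Y]$ vanishes on the whole graph of $f$.
\end{enumerate}
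The first holds because $a-a'$ divides every $a^i-a'^i$ in $\ZZ_p$. The second holds because $R(X,f(X))$ is a non-zero convergent power series, and so is not identically zero on $\ZZ_p$.

Let $(K,\Lan)$ be any elementary extension of $(\QQ_p,\Lan)$ with an element $\rho\in\Gamma_K$ larger than every integer. Put $\cL_A=\Lring\cup\{A\}$, and interpret the binary predicate $A$ in $K$ by
\[
A=\{(x,y)\in\cO_K^2 : v(f(x)-y)>\rho\}.
\]

\begin{proposition}[\cite{CKN}]\label{prop:pmin}
The field $(K,\cL_A)$ is $P$-minimal.
\end{proposition}

\begin{proof}
Any $M\equiv(K,\cL_A)$ embeds elementarily in $(K',\cL_A)$ for a sufficiently saturated $\Lan$-elementary extension $K'$ of $K$. Let $\phi(x,b)$ be an $\cL_A$-formula in one variable, with $b$ from $M$. By Theorem \ref{thm:an} there is an $\Lring$-formula $\psi$ such that $\exists z\,\forall x\,(\phi(x,b)\leftrightarrow\psi(x,z))$ holds in $K'$. It then holds in $M$.
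\end{proof}

We shall compare $A$ with its standard counterparts. For $t\in\ZZ_p\setminus\{0\}$, let $M_t$ be the $\cL_A$-structure on the field $\QQ_p$ in which $A$ is interpreted by
\[
A_t=\{(x,y)\in\ZZ_p^2 : v(f(x)-y)>v(t)\}.
\]
Each single $A_t$ is semi-algebraic. The content of the next two lemmas is that the formula $E$ and the integer $d$ do not depend on $t$. The first lemma serves to prove the second, and both are proved after the theorem.

\begin{lemma}\label{lem:classes}
For every $\cL_A$-formula $\phi(u)$, where $u=(u_1,\dots,u_m)$, there is an $\Lring$-formula $E(u;u';t)$ with the following property. For each $t\in\ZZ_p\setminus\{0\}$, it defines an equivalence relation $E_t$ on $\QQ_p^m$ with finitely many classes, and $\phi(M_t)$ is a union of $E_t$-classes.
\end{lemma}

The number of classes is allowed to grow with $v(t)$.

\begin{lemma}\label{lem:degree}
For every $\cL_A$-formula $\phi(x,y,z)$, where $z$ is a tuple, there is $d\in\NN$ with the following property. Suppose that $t\in\ZZ_p\setminus\{0\}$, that $c$ is a tuple from $\QQ_p$, and that $\phi(x,y,c)$ defines in $M_t$ the graph of a function $g\colon W\subseteq\QQ_p\to\QQ_p$. Then some non-zero $R\in\QQ_p[X,Y]$ of total degree at most $d$ vanishes on this graph.
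\end{lemma}

\begin{theorem}[{\cite[Theorem 2.4]{CKN}}]\label{thm:main}
The set $A$ has no $\cL_A$-definable section. Hence $(K,\cL_A)$ is a $P$-minimal field without definable Skolem functions.
\end{theorem}

\begin{proof}
Assume that $\phi(x,y,z)$ is an $\cL_A$-formula, some instance of which defines a section $\cO_K\to\cO_K$ of $A$. Consider the $\cL_A$-sentence ``for some $z$, the formula $\phi(x,y,z)$ defines the graph of a section of $A$''. Let $\sigma(t)$ be the $\Lan$-formula obtained from it by replacing each occurrence of $A(s_1,s_2)$ with
\[
v(s_1)\geq0\ \wedge\ v(s_2)\geq 0\ \wedge\ v(f(s_1)-s_2)>v(t),
\]
where $t$ is a new variable. An element of $K$ of valuation $\rho$ satisfies $\sigma$. Thus for every $n\in\NN$ the sentence
\[
\exists t\,\bigl(t\neq0\ \wedge\ v(t)\geq v(p^n)\ \wedge\ \sigma(t)\bigr)
\]
holds in $K$, and therefore in $\QQ_p$. Let $t_n\in\ZZ_p\setminus\{0\}$ be a witness. Then an instance of $\phi$ defines in $M_{t_n}$ a function $g_n\colon\ZZ_p\to\ZZ_p$ with $v(f(a)-g_n(a))>n$ for all $a\in\ZZ_p$.

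Lemma \ref{lem:degree} gives a single $d$ and non-zero polynomials $R_n$ of degree at most $d$ such that $R_n$ vanishes on the graph of $g_n$. Rescale $R_n$ so that the least valuation of its coefficients is $0$. The polynomials of degree at most $d$ normalized in this way form a compact set, so a subsequence $(R_{n_k})$ converges coefficientwise to some $R\neq0$. For all $a\in\ZZ_p$ we obtain
\[
R(a,f(a))=\lim_{k\to\infty}R_{n_k}(a,g_{n_k}(a))=0,
\]
contrary to (F2).
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:classes}]
We argue by induction on $\phi$, taking $\neg$, $\wedge$ and $\exists$ as primitive. If $\phi$ is an equation, let $E$ be $\phi(u)\leftrightarrow\phi(u')$.

Suppose that $\phi$ is $A(s_1(u),s_2(u))$, with $s_1,s_2$ ring terms. Consider the $\Lring$-formula
\[
a\sim_t a'\quad:\Longleftrightarrow\quad a-a'\in pt\ZZ_p\ \text{ or }\ a,a'\notin\ZZ_p.
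\]
It defines an equivalence relation on $\QQ_p$ whose classes are $\QQ_p\setminus\ZZ_p$ and the finitely many cosets of $pt\ZZ_p$ in $\ZZ_p$. By (F1), whether $(a,b)\in A_t$ depends only on the classes of $a$ and $b$. So we may take for $E$ the formula
\[
s_1(u)\sim_t s_1(u')\ \wedge\ s_2(u)\sim_t s_2(u').
\]

For a negation, keep the same relation. For a conjunction, intersect the two relations.

Finally, suppose that $\phi(u)$ is $\exists y\,\psi(u,y)$, and let $F(u,y;u',y';t)$ be the formula given by induction for $\psi$. Let $E$ be
\[
\forall y\,\exists y'\,F(u,y;u',y';t)\ \wedge\ \forall y'\,\exists y\,F(u,y;u',y';t).
\]
This $\Lring$-formula says that the lines $\{u\}\times\QQ_p$ and $\{u'\}\times\QQ_p$ meet the same $F_t$-classes. Hence, if $F_t$ has $N$ classes, $E_t$ is an equivalence relation with at most $2^N$ classes. Moreover, $u\in\phi(M_t)$ if and only if $\{u\}\times\QQ_p$ meets one of the $F_t$-classes that make up $\psi(M_t)$. This depends only on the $E_t$-class of $u$.
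\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Let $E$ be given by Lemma \ref{lem:classes} for $\phi(x,y,z)$, and consider the $\Lring$-formula
\[
\theta(x,y,z,t):=\ \forall y'\,\bigl(E(x,y,z;x,y',z;t)\rightarrow y'=y\bigr).
\]
Write $\theta$ as in Theorem \ref{thm:mac}, let $Q_1,\dots,Q_r\in\ZZ[X,Y,Z,T]$ be the non-zero polynomials that occur, and put $d=\sum_i\deg Q_i$. This integer depends only on $\phi$.

Now let $t$, $c$ and $g$ be as in the statement. For $a\in W$ put
\[
S_a=\{b\in\QQ_p:\theta(a,b,c,t)\}.
\]
Distinct elements $b\in S_a$ give tuples $(a,b,c)$ in distinct $E_t$-classes, so $S_a$ is finite. Also $g(a)\in S_a$. Indeed, any tuple $(a,b',c)$ equivalent to $(a,g(a),c)$ lies in $\phi(M_t)$, which forces $b'=g(a)$.

Let $R$ be the product of those $Q_i(X,Y,c,t)\in\QQ_p[X,Y]$ that are not the zero polynomial, the empty product being $1$. Then $R\neq0$ and $\deg R\leq d$. Suppose that $R(a,g(a))\neq0$ for some $a\in W$. Each function $b\mapsto Q_i(a,b,c,t)$ is then either identically zero or non-zero at $g(a)$. In both cases the conditions $Q_i(a,b,c,t)=0$ and $Q_i(a,b,c,t)\in P_n$ have constant truth value for $b$ near $g(a)$. So the finite set $S_a$ contains a neighbourhood of $g(a)$, which is absurd.
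\end{proof}

We end with two remarks. First, for fixed $\phi$ and $d$ the conclusion of Lemma \ref{lem:degree} is an $\Lan$-sentence, so it also holds in $K$. Taking $t$ of valuation $\rho$ shows that every $\cL_A$-definable function $W\subseteq K\to K$ satisfies a non-trivial polynomial equation over $K$. This recovers \cite[Lemma 2.3]{CKN}, the statement for which resplendent quantifier elimination was originally used.

Second, the proof that $A$ has no definable section does not use $P$-minimality, and it uses analyticity only through (F1) and (F2). It therefore applies to every function $f\colon\ZZ_p\to\ZZ_p$ with these two properties, in every elementary extension of $(\QQ_p,\Lring,f)$, and for every $\rho$ larger than all integers.

\begin{thebibliography}{99}

\bibitem{BH} M.~Benedikt and E.~Hrushovski, \emph{Embedded finite models beyond restricted quantifier collapse}, arXiv:2304.09231.

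\bibitem{CKD} P.~Cubides Kovacsics and F.~Delon, \emph{Definable completeness of $P$-minimal fields and applications}, J. Math. Log. \textbf{22} (2022), no.~2; arXiv:2007.07521.

\bibitem{CKN} P.~Cubides Kovacsics and K.~H.~Nguyen, \emph{An example of a $P$-minimal structure without definable Skolem functions}, arXiv:1605.00945.

\bibitem{DH} L.~Darni\`ere and I.~Halupczok, \emph{Cell decomposition and classification of definable sets in $p$-optimal fields}, arXiv:1412.2571.

\bibitem{vdD} L.~van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic \textbf{45} (1989), 189--209.

\bibitem{DHM} L.~van den Dries, D.~Haskell and D.~Macpherson, \emph{One-dimensional $p$-adic subanalytic sets}, J. London Math. Soc. (2) \textbf{59} (1999), 1--20.

\bibitem{Ehr} A.~Ehrenfeucht, \emph{An application of games to the completeness problem for formalized theories}, Fund. Math. \textbf{49} (1961), 129--141.

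\bibitem{Fle} J.~Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symbolic Logic \textbf{76} (2011), 1240--1260.

\bibitem{FM} H.~Friedman and C.~Miller, \emph{Expansions of o-minimal structures by sparse sets}, Fund. Math. \textbf{167} (2001), 55--64.

\bibitem{HM} D.~Haskell and D.~Macpherson, \emph{A version of o-minimality for the $p$-adics}, J. Symbolic Logic \textbf{62} (1997), 1075--1092.

\bibitem{Mac} A.~Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic \textbf{41} (1976), 605--610.

\bibitem{Mou} M.-H.~Mourgues, \emph{Cell decomposition for $P$-minimal fields}, Math. Log. Q. \textbf{55} (2009), 487--492.

\end{thebibliography}

\end{document}
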